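\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}

\title[Inhomogeneous Boundary Harnack]{A Short Proof of the Inhomogeneous Boundary Harnack Principle for Fully Nonlinear and $p$-Laplace Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the boundary Harnack principles with right hand side of Allen, Kriventsov and Shahgholian. The fully nonlinear case needs only the interior Harnack inequality, two explicit barriers and one induction. The induction also handles the Laplacian on nontangentially accessible domains, and an energy estimate takes its place for the $p$-Laplacian. The homogeneous boundary Harnack principle is not assumed.
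\end{abstract}

\maketitle

\section{Introduction}

This note revisits \cite{AKS}, where Allen, Kriventsov and Shahgholian extended the boundary Harnack principle (BHP) with right hand side of \cite{AS} to fully nonlinear and $p$-Laplace equations. Their argument approximates by solutions of the homogeneous equation, and it takes as input the homogeneous BHP, including the H\"older continuity of quotients. We show that the theorems can be reached directly.

Informally, the idea is to maintain an inequality $\tau v\le mu+r^2$ while $r$ decreases geometrically. Within distance $r$ of the boundary, a barrier reduces the error $r^2$ by a fixed factor. Farther away $u\gtrsim r^\beta$ with $\beta<2$, so the error is removed by adding a multiple of $r^{2-\beta}$ to $m$. These additions are summable, and in the limit $\tau v\le u$.

Applications to free boundary problems can be found in \cite{AS,RT}. The shortest earlier route to a result of this kind that we know is due to Ros-Oton and Torres-Latorre \cite{RT}. They treat linear operators with small right hand side in $L^q$, and also prove that the quotient is H\"older continuous, which we do not address. They adapt the method of De Silva and Savin \cite{DS}, in which a growth lemma is iterated across a boundary strip, and the outcome is then iterated over scales around each boundary point. Here there is a single loop, with one use of a barrier per step. For homogeneous equations, Hara has recently given an axiomatic treatment covering Pucci operators \cite{H1}, and a proof of the BHP for $p$-harmonic functions on uniform domains \cite{H2}.

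Throughout, $\Omega\subset\R^n$ is open, $n\ge2$, $0\in\partial\Omega$, and $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$. A function vanishing on $\partial\Omega\cap B_1$ is understood to do so continuously, and is extended by zero to $B_1\setminus\Omega$. As in \cite{AKS}, a Lipschitz domain with constant $L$ is given in $B_1$ by $x_n>g(x')$, where $g$ is $L$-Lipschitz and $g(0)=0$. We may take it to be the whole epigraph. The main results are Theorems 1.1 and 1.2 of \cite{AKS}:

\begin{theorem}\label{t:fl}
Let $F$ satisfy \eqref{e:struc} and \eqref{e:hom}. There are $C,\epsilon,\eta>0$, depending only on $n$ and the constants $\lambda,\Lambda,M$ in \eqref{e:struc}, with the following property. Let $\Omega$ be a Lipschitz domain with constant $L\le\eta$, and let $u,v\ge0$ vanish on $\partial\Omega\cap B_1$, with $u(e_n/2)=v(e_n/2)=1$. If
\[
-1\le F(D^2u,\nabla u),\ F(D^2v,\nabla v)\le\epsilon\quad\text{in }\Omega\cap B_1
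\]
in the viscosity sense, then $v/u\le C$ in $\Omega\cap B_{1/2}$.
\end{theorem}

The second is stated in \cite{AKS} with $0$ in place of $\epsilon$.

\begin{theorem}\label{t:p}
For $1<p<\infty$ there are $C,\epsilon,\eta>0$, depending only on $n$ and $p$, such that the same conclusion holds when the differential inequalities are replaced by
\[
-1\le\Delta_pu,\ \Delta_pv\le\epsilon\quad\text{weakly in }\Omega\cap B_1.
\]
\end{theorem}

Three ingredients enter the proof of Theorem \ref{t:fl}:
\begin{description}
\item[A] A lower bound $u\ge cd^\beta$, from a barrier in a cone.
\item[B] A crude upper bound $v\le Cd^{-N}$, from the interior Harnack inequality.
\item[C] Decay of $av-bu$ near the boundary, from a radial barrier.
\end{description}

Several ideas are borrowed. Ingredient (C) is a growth lemma in the sense of Landis \cite{La}, and its use for differences of solutions follows \cite{DS}. Obtaining (A) from a homogeneous barrier in a cone follows \cite{RT}, though our barrier is simpler to check. Using (A) to make errors summable comes from \cite{AKS}, and our induction is a pointwise relative of the box argument of Bass and Burdzy \cite{BB} and Aikawa \cite{Ai}. For Theorem \ref{t:p}, the device of testing at two levels of $v/u$ inside a De Giorgi iteration is in \cite{H2}. What we add there is the treatment of the right hand side.

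Flatness is essential only for (A). If (A) is assumed, the induction applies on nontangentially accessible (NTA) domains and gives Theorem 1.3 of \cite{AKS}:

\begin{theorem}\label{t:nta}
Let $\Omega$ be an NTA domain, and let $u,v\ge0$ satisfy $|\Delta u|,|\Delta v|\le1$ in $\Omega$ and vanish on $\partial\Omega\cap B_1$. Suppose that $u(x^0)=v(x^0)=1$ at some $x^0\in\Omega\cap B_1$, and that $u,v\ge cd^\beta$ in $\Omega\cap B_1$ with $c>0$ and $0<\beta<2$. Then $v/u\le C$ in $\Omega\cap B_{1/2}$, where $C$ depends only on $n,\beta,c$, the NTA constants and $\operatorname{dist}(x^0,\partial B_1)$.
\end{theorem}

The proof of Theorem \ref{t:fl} consists of Sections \ref{ss:ind} and \ref{s:fl}. The abstract Theorem 2.2 of \cite{AKS} is not needed, but we also give a short proof of it in Section \ref{ss:aks}.

\section{A Metatheorem}

\subsection{The induction}\label{ss:ind}

Fix $K\ge1$, $N>0$, $\mu\in(0,1)$ and $0<\beta<\zeta$. We consider the following properties of a pair $u,v\in C(B_1)$.
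\begin{enumerate}
\item[(P1)] Growth: $u\ge d^\beta/K$ in $B_{3/4}$.
\item[(P2)] Crude bound: $d^Nv\le K$ in $B_{3/4}$.
\item[(P3)] Decay: if $w=av-bu$ with $a,b\in[0,1]$, $d(x)\le r$ and $B_{5r}(x)\subset B_{3/4}$, then
\[
w(x)\le\mu\max\Big\{\sup_{B_{5r}(x)}w,\ Kr^\zeta\Big\}.
\]
\end{enumerate}

\begin{theorem}\label{t:meta}
If (P1--3) hold, then $v\le Cu$ in $B_{1/2}$, with $C=C(K,N,\mu,\beta,\zeta)$.
\end{theorem}

\begin{remark}\label{r:chain}
Property (P2) comes from Harnack chains. Suppose that each $x\in\Omega\cap B_{3/4}$ is joined to a point where $v=1$ by a chain of at most $C\log(2/d(x))$ overlapping balls $B$, on each of which $\sup_B(v+1)\le C\inf_B(v+1)$. Multiplying these inequalities gives $v(x)\le Kd(x)^{-N}$.
\end{remark}

The induction starts from a Carleson estimate (compare \cite{CFMS}), which we get by the usual weighted maximum argument.

\begin{lemma}\label{l:carleson}
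If (P2) holds, and (P3) holds for $w=v$, then $v\le C(K,N,\mu)$ in $B_{2/3}$.
\end{lemma}

\begin{proof}
Fix $t\in(0,\frac15)$ with $\mu(1-5t)^{-N}<1$. Let $x$ maximize $(\frac34-|x|)^Nv(x)$ over $\bar B_{3/4}$; we may assume that the maximum is positive. Put $\rho=\frac34-|x|$ and $r=t\rho$. If $d(x)>r$, then $\rho^Nv(x)\le Kt^{-N}$ by (P2). If $d(x)\le r$, maximality gives $v\le(1-5t)^{-N}v(x)$ on $B_{5r}(x)$, so (P3) forces $v(x)\le Kr^\zeta\le K$. In both cases the maximum is at most $Kt^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:meta}]
Starting from $R_0=\frac23$, $m_0=0$ and $r_0>0$, define
\[
r_{k+1}=\mu^{1/\zeta}r_k,\qquad R_{k+1}=R_k-5r_k,\qquad m_{k+1}=m_k+K^2r_k^{\zeta-\beta}.
\]
The increments form convergent geometric series, so we can fix $r_0$ small enough that $R_k>\frac12$ and $m_k<1$ for all $k$. By Lemma \ref{l:carleson} there is a constant $\tau\in(0,1]$ such that
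\begin{equation}\label{e:ind}
\tau v-m_ku\le Kr_k^\zeta\quad\text{in }B_{R_k}
\end{equation}
holds for $k=0$. Assume \eqref{e:ind} for some $k$, and let $x\in B_{R_{k+1}}$.

If $d(x)\le r_k$, then $u\ge0$ and (P3) give
\[
(\tau v-m_{k+1}u)(x)\le(\tau v-m_ku)(x)\le\mu Kr_k^\zeta=Kr_{k+1}^\zeta.
\]
If $d(x)>r_k$, then (P1) gives $(m_{k+1}-m_k)u(x)\ge Kr_k^\zeta$, so $(\tau v-m_{k+1}u)(x)\le0$.

Hence \eqref{e:ind} holds for every $k$. Letting $k\to\infty$, we obtain $\tau v\le u$ in $B_{1/2}$.
\end{proof}

\subsection{NTA domains}

An NTA domain has interior and exterior corkscrew balls, and Harnack chains of logarithmic length \cite{JK}. In particular, for some $\kappa\in(0,1]$,
\begin{equation}\label{e:ext}
\text{if $x\in\Omega$ and $d(x)\le r\le1$, then $B_{\kappa r}(y)\cap\Omega=\emptyset$ for some $y\in B_{2r}(x)$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:nta}]
Property (P1) is assumed, and (P2) follows from Remark \ref{r:chain}. Since $\Delta(av-bu)\ge-2$ in $\Omega$, Lemma \ref{l:decay} below gives (P3) with $\zeta=2$. Theorem \ref{t:meta} now yields the conclusion, with a constant that also depends on $d(x^0)$ through the length of the chains.

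The rest of the proof removes that dependence. First, there is $c_1>0$ such that the quotient of two positive harmonic functions in $\Omega\cap B_{r/2}(y)$, $y\in\partial\Omega$, $r$ small, which vanish on $\partial\Omega\cap B_{r/2}(y)$ varies by a bounded factor on $\Omega\cap B_{c_1r}(y)$. This is classical \cite{JK}. It is also a case of Theorem \ref{t:meta}: after rescaling and normalizing at a corkscrew point, Harnack chains give (P2) and (P1) with $\beta=N$, while (P3) holds for every $\zeta$ as there is no right hand side.

Now let $y\in\partial\Omega$ and $\bar B_r(y)\subset B_1$. Let $h$ be harmonic in $\Omega\cap B_r(y)$ with boundary values $u$, so that $|u-h|\le r^2$ by the maximum principle. Theorem \ref{t:meta} applies to $r^{-\beta}u(y+r\,\cdot)$ and $\pm r^{-2}(u-h)(y+r\,\cdot)$, and gives
\[
|u-h|\le Cr^{2-\beta}u\le u/2\quad\text{in }\Omega\cap B_{r/2}(y)
\]
for small $r$. The same holds for $v$, so $v/u$ varies by a bounded factor on $\Omega\cap B_{c_1r}(y)$. Fix such an $r$ with $4r<1-\max\{\frac12,|x^0|\}$. Then the value of $v/u$ at $x^0$, or at any point of $\Omega\cap B_{1/2}$, is comparable to its value at some point of $B_1\cap\{d\ge c_2r\}$. On that set $u$ and $v$ are bounded below, so by Harnack chains each varies by a bounded factor. Since $v(x^0)/u(x^0)=1$, the theorem follows.
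\end{proof}

\subsection{The abstract theorem of Allen, Kriventsov and Shahgholian}\label{ss:aks}

This subsection is not used elsewhere. The next statement contains \cite[Theorem 2.2]{AKS}. In that setting $h_1,h_2$ are the solutions of the homogeneous equation with data $u_1,u_2$ on the localized domain, and \eqref{e:aks} records the approximation and boundary Harnack axioms of that paper. We keep its choice of the intermediate scale $s$, and replace its iteration over layers by an integral along one curve.

\begin{proposition}
Suppose that any $x,y\in\Omega$ are joined by a curve $\gamma:[0,\ell]\to\Omega$, parametrized by arclength, with $\ell\le K|x-y|$ and $Kd(\gamma(t))\ge\min\{t,\ell-t\}$. Let $0<\beta<\zeta$ and $\alpha>0$. Let $u_1,u_2\ge0$ satisfy $u_i\ge d^\beta/C_1$ in $\Omega\cap B_1$, and $\sup_Bu_1\le C_1(\inf_Bu_1+1)$ for balls with $2B\subset\Omega$. Assume that for all $z\in\partial\Omega\cap B_{1/2}$ and $s\le\frac14$ there are $h_1,h_2\ge0$ on $\Omega\cap B_{s/2}(z)$ with
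\begin{equation}\label{e:aks}
|u_i-h_i|\le C_1s^\zeta,\qquad
\frac{h_1(x)}{h_2(x)}\le\Big(1+C_1\frac{|x-y|^\alpha}{s^\alpha}\Big)\frac{h_1(y)}{h_2(y)},
\end{equation}
the latter at points where $h_1,h_2>0$. Let $c_*=1/(10K)$. If $u_1(x^0)=1$ for some $x^0\in B_{c_*}$ with $d(x^0)\ge c_*^2$, then $u_1\le C(K,C_1,\alpha,\beta,\zeta)\,u_2$ in $\Omega\cap B_{c_*}$.
\end{proposition}

\begin{proof}
Let $f=\log(u_1/u_2)$. Fix $\sigma\in(\beta/\zeta,1)$ and $0<\delta<\min\{1,\sigma\zeta-\beta,(1-\sigma)\alpha\}$. Suppose that $x\in\Omega\cap B_{1/5}$, $|y-x|\le d(x)/2$, and $d(x)\le d_0$ for a small constant $d_0<c_*^2$. Use \eqref{e:aks} with $z$ a nearest boundary point to $x$ and $s=d(x)^\sigma$. At both $x$ and $y$ we have $|h_i/u_i-1|\le Cd(x)^{\sigma\zeta-\beta}$, and therefore
\begin{equation}\label{e:osc}
|f(x)-f(y)|\le Cd(x)^\delta.
\end{equation}
Now join any point of $\Omega\cap B_{c_*}$ to $x^0$ by a curve $\gamma$ as above. It lies in $B_{1/5}$, and $d(\gamma(t))\ge ct$ because $d(x^0)\ge c_*^2$. Let $t_*$ be the first time with $d(\gamma(t_*))\ge d_0$. Summing \eqref{e:osc} over successive arcs of length $d/2$ gives
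\[
|f(\gamma(0))-f(\gamma(t_*))|\le C+C\int_0^{t_*}d(\gamma(t))^{\delta-1}\,dt\le C+C\int_0^1t^{\delta-1}\,dt.
\]
After time $t_*$ the curve keeps a fixed distance from $\partial\Omega$, so $u_1(\gamma(t_*))\le C$ by the Harnack inequality. Also $u_2(\gamma(t_*))\ge d_0^\beta/C_1$. Hence $f(\gamma(0))\le C$.
\end{proof}

\section{Fully Nonlinear Equations}\label{s:fl}

Let $P^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$, and let $M\ge0$. The hypotheses on $F$ are those of \cite{AKS}: for symmetric matrices $X,Y$ and vectors $\xi,\xi'$,
\begin{gather}
P^-(X-Y)-M|\xi-\xi'|\le F(X,\xi)-F(Y,\xi')\le P^+(X-Y)+M|\xi-\xi'|,\label{e:struc}\\
F(tX,t\xi)=tF(X,\xi)\quad\text{for }t>0.\label{e:hom}
\end{gather}
Write $\cP^\pm w=P^\pm(D^2w)\pm M|\nabla w|$. Since $F(0,0)=0$, we have $\cP^-w\le F(D^2w,\nabla w)\le\cP^+w$.

We use two standard facts about continuous viscosity solutions. The first is a consequence of the theorem on sums \cite[Theorem 3.2]{CIL}: for constants $A_1,A_2$,
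\begin{equation}\label{e:diff}
F(D^2v,\nabla v)\ge-A_1,\quad F(D^2u,\nabla u)\le A_2\quad\Longrightarrow\quad\cP^+(v-u)\ge-A_1-A_2.
\end{equation}
The second is the Krylov--Safonov inequality (see \cite[Theorem 4.3]{CC}, and \cite{Tr} for the gradient term): if $u\ge0$, $\cP^+u\ge-1$ and $\cP^-u\le1$ in $B_{2r}(x)$, with $r\le1$, then
\begin{equation}\label{e:harnack}
\sup_{B_r(x)}u\le C\Big(\inf_{B_r(x)}u+r^2\Big).
\end{equation}

\subsection{Decay near the boundary}

\begin{lemma}\label{l:decay}
For $\kappa\in(0,1]$ there are $\mu\in(0,1)$ and $C_0$, depending on $\kappa,n,\lambda,\Lambda,M$, with the following property. Let $r\le1$, $A\ge0$ and $S>0$, with $S\ge C_0Ar^2$. Suppose that $w\in C(\bar B_{3r}(y))$ satisfies $w\le S$, that $w\le0$ on $B_{\kappa r}(y)$, and that $\cP^+w\ge-A$ where $w>0$. Then $w\le\mu S$ in $B_{2r}(y)$.

In particular, if \eqref{e:ext} holds, $w$ vanishes on $B_1\setminus\Omega$, and $\cP^+w\ge-A$ in $\Omega\cap B_1$, then $w$ satisfies the inequality in (P3) with $\zeta=2$ and any $K\ge C_0A$.
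\end{lemma}

\begin{proof}
We have $\cP^+(-|x|^{-q})=q|x|^{-q-2}\big(\Lambda(n-1)+M|x|-\lambda(q+1)\big)$. So for large $q$ and $C_0$, the function
\[
\psi(x)=\frac{\kappa^{-q}-|x|^{-q}}{\kappa^{-q}-3^{-q}}
\]
satisfies $\cP^+\psi<-1/C_0$ for $\kappa\le|x|\le3$. On the annulus $\kappa r\le|x-y|\le3r$, the function $\Psi=S\psi((\cdot-y)/r)$ is nonnegative and has $\cP^+\Psi<-A$. Also $\Psi\ge w$ on both boundary spheres. A positive maximum of $w-\Psi$ would be attained at an interior point where $w>0$, contradicting $\cP^+w\ge-A$. Thus $w\le\Psi$, and we take $\mu=\psi(2e_n)$.

For the last assertion we may assume $x\in\Omega$. Take $y$ from \eqref{e:ext}, and note that $x\in B_{2r}(y)$ and $\bar B_{3r}(y)\subset B_{5r}(x)$.
\end{proof}

\subsection{Growth estimates}

\begin{lemma}\label{l:growth}
For $\beta\in(1,2)$ there are $c,\epsilon,\eta\in(0,1)$, depending on $\beta,n,\lambda,\Lambda,M$, with the following property. If $\Omega$ is a Lipschitz domain with constant $L\le\eta$, $u\ge0$, $u(e_n/2)=1$, and $\cP^+u\ge-1$, $\cP^-u\le\epsilon$ in $\Omega\cap B_1$, then $u\ge cd^\beta$ in $B_{3/4}$.
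\end{lemma}

\begin{proof}
Let $\omega=2/(\beta-1)>2$. For $\sigma,h\in(0,1)$, write $\tilde x=(\sigma x',x_n)$ and set
\[
\phi(x)=\omega x_n^\beta-|\tilde x|^\beta,\qquad T=\{0<x_n<h,\ \phi>0\}.
\]
On the truncated cone $T$ we have $x_n\le|\tilde x|\le\omega x_n$, and hence
\begin{equation}\label{e:phi}
\partial_{nn}\phi\ge\beta\big(\omega(\beta-1)-1\big)x_n^{\beta-2}\ge x_n^{\beta-2},\qquad
x_n^{\beta-1}\le\partial_n\phi\le|\nabla\phi|\le Cx_n^{\beta-1}.
\end{equation}
All other second derivatives carry a factor $\sigma$, and are bounded by $C\sigma x_n^{\beta-2}$. Fix $\sigma$ small and $h=\sigma/(8\omega)$, so that
\begin{equation}\label{e:sub}
\cP^-\phi\ge(\lambda-C\sigma-Ch)x_n^{\beta-2}\ge\tfrac\lambda2x_n^{\beta-2}\ge\tfrac\lambda2\quad\text{in }T.
\end{equation}
Put $\eta=h/4$. Then $T\subset B_{1/8}\cap\{x_n>L|x'|\}$, and $\phi\le1$ on $T$.

Next we bound $u$ below on the convex set $E=\bar B_{9/10}\cap\{x_n\ge h/2\}$, whose $h/4$-neighborhood lies in $\Omega\cap B_1$. By \eqref{e:harnack}, $u\ge c_0>0$ on $B_\rho(e_n/2)$ for some fixed $\rho<h/12$. If $y\in E$ and $u\ge S\ge C_0\epsilon$ on $B_\rho(y)$, then Lemma \ref{l:decay} with $\kappa=1$, applied to $S-u$, gives $u\ge(1-\mu)S$ on $B_{2\rho}(y)$. Moving $y$ along a segment in steps of length at most $\rho$, we reach any point of $E$ in a bounded number of steps. So $u\ge c>0$ on $E$ for all small $\epsilon$. We also require $\epsilon<c\lambda/2$.

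Now let $x\in\Omega\cap B_{3/4}$, and write $x=z+te_n$ with $z\in\partial\Omega$, so that $d(x)\le t$. If $t\ge h$, then $x\in E$ and we are done. Otherwise, note that $z+T\subset\Omega\cap B_{9/10}$ and that the top of this cone lies in $E$. Since $\phi=0$ on the rest of $\partial T$, we have $u(z+\cdot)\ge c\phi$ on $\partial T$. By \eqref{e:sub}, $u(z+\cdot)-c\phi$ has no interior minimum in $T$. Hence $u(x)\ge c\phi(te_n)\ge ct^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fl}]
Lemma \ref{l:growth} with $\beta=\frac32$ fixes $\epsilon$ and $\eta$, and gives (P1). Property (P2) follows from \eqref{e:harnack} and Remark \ref{r:chain}, using a chain that runs from $x$ up to $x+e_n/8$ and then straight to $e_n/2$. By \eqref{e:hom} and \eqref{e:diff}, $\cP^+(av-bu)\ge-2$ in $\Omega\cap B_1$ for $a,b\in[0,1]$. As \eqref{e:ext} holds with $\kappa=\frac14$, Lemma \ref{l:decay} gives (P3) with $\zeta=2$. Now apply Theorem \ref{t:meta}.
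\end{proof}

\section{$p$-Laplacian boundary Harnack}

For $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ there is no analogue of \eqref{e:diff}, so (P3) is available only for a single solution. We therefore replace the pointwise induction by an integral one, again with increasing multiples of $u$ on shrinking balls. Let $p'=p/(p-1)$. We use the weak comparison principle, and the Harnack inequality \cite{Se}: if $u\ge0$ and $|\Delta_pu|\le1$, then \eqref{e:harnack} holds with $r^{p'}$ in place of $r^2$.

\subsection{Growth estimates}

\begin{lemma}\label{l:pgrowth}
Let $1<\beta<\min\{2,p'\}$. There are $K,\epsilon,\eta>0$, depending on $n,p,\beta$, such that any $u$ as in Theorem \ref{t:p} satisfies $u\ge d^\beta/K$ in $B_{3/4}$ and $\|u\|_{W^{1,p}(B_{5/8})}\le K$.
\end{lemma}

\begin{proof}
Take $\lambda=\min\{1,p-1\}$, $\Lambda=\max\{1,p-1\}$ and $M=0$. For smooth $f$ with $\nabla f\ne0$,
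\[
|\nabla f|^{p-2}\,\cP^-f\le\Delta_pf\le|\nabla f|^{p-2}\,\cP^+f.
\]
So the radial barrier has $\Delta_p\Psi\le-cS^{p-1}r^{-p}$. By the comparison principle, Lemma \ref{l:decay} holds for $\Delta_pw\ge-A$ under the condition $S^{p-1}\ge C_0Ar^p$. By \eqref{e:phi} and \eqref{e:sub}, the cone barrier has
\[
\Delta_p\phi\ge cx_n^{(\beta-1)(p-1)-1}\ge c\quad\text{in }T,
\]
because $\beta<p'$. With these two inequalities, the proof of Lemma \ref{l:growth} gives $u\ge cd^\beta$ for small $\epsilon$ and $\eta$.

The function $u$ satisfies (P2) by Remark \ref{r:chain}, and the inequality in (P3) with $\zeta=p'$ by the radial barrier. So $u\le C$ in $B_{2/3}$ by Lemma \ref{l:carleson}. Finally, test $\Delta_pu\ge-1$ with $\chi^p(u-t)_+$, where $\chi$ is a cutoff supported in $B_{2/3}$ and equal to $1$ on $B_{5/8}$. Young's inequality gives $\int_{\{u>t\}}\chi^p|\nabla u|^p\le C$, and we let $t\downarrow0$.
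\end{proof}

\subsection{The energy iteration}

On a Lipschitz domain with $L\le1$, the one-dimensional Hardy inequality in the variable $x_n$ gives
\begin{equation}\label{e:hardy}
\int_\Omega|w/d|^p\le C\int_\Omega|\nabla w|^p\quad\text{for }w\in W^{1,p}_0(\Omega\cap B_1).
\end{equation}
The first step of the next proof is the two-level estimate of \cite{H2}. The second step uses \eqref{e:hardy} and the growth of $u$ to control the right hand side.

\begin{lemma}\label{l:energy}
Assume \eqref{e:hardy}, and let $1<\beta<p'$. Let $u,v\ge0$ vanish on $\partial\Omega\cap B_1$ and have norm at most $K$ in $W^{1,p}(B_{5/8})$. If $\Delta_pu\le1$, $\Delta_pv\ge-1$ and $u\ge d^\beta/K$ in $\Omega\cap B_{5/8}$, then $v\le Cu$ in $B_{1/2}$, where $C$ depends only on $n,p,\beta,K$ and the constant in \eqref{e:hardy}.
\end{lemma}

\begin{proof}
Replace $v$ by $\tau v$, with $\tau\in(0,1]$ to be chosen; the hypotheses are preserved. Put $G=|\nabla u|+|\nabla v|$, $m_k=2-2^{-k}$, $R_k=\frac12+2^{-k-3}$, and
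\[
A_k=\{v>m_ku\}\cap B_{R_k},\qquad Y_k=\int_{A_k}(G^p+v^p),\qquad Z_k=\int_{A_k}(v+v^p).
\]
Then $Y_k$ is nonincreasing, $Y_0\le C$ and $Z_0\le C\tau$. Let $\chi_k$ be a cutoff supported in $B_{R_k}$ and equal to $1$ on $B_{R_{k+1}}$, with $0\le\chi_k\le1$ and $|\nabla\chi_k|\le C2^k$.

\emph{Step 1.} For $m\in\{m_k,m_{k+1}\}$, the function $\chi_k(v-mu)_+$ is continuous, lies in $W^{1,p}$ and vanishes outside $\Omega\cap B_{R_k}$. So it belongs to $W_0^{1,p}(\Omega\cap B_{5/8})$. Test the inequalities for $v$ and $mu$ with it and subtract. Since
\[
(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi')\cdot(\xi-\xi')\ge c(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,
\]
we obtain
\[
\int_{A_{k+1}}G^{p-2}|\nabla v-m\nabla u|^2\le C2^k\int_{A_k}v\,(G^{p-1}+1),
\]
with the left integrand taken to be zero where $G=0$. By the triangle inequality,
\[
G\le C2^k\big(|\nabla v-m_k\nabla u|+|\nabla v-m_{k+1}\nabla u|\big).
\]
Adding the estimates for the two values of $m$ therefore bounds $\int_{A_{k+1}}G^p$, and H\"older's inequality gives
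\begin{equation}\label{e:Y}
Y_{k+1}\le C8^k\big(Z_k^{1/p}Y_k^{1-1/p}+Z_k\big).
\end{equation}

\emph{Step 2.} Let $w=\chi_k(v-m_ku)_+$. Then $\int|\nabla w|^p\le C2^{kp}Y_k$, and $w\ge2^{-k-2}v$ on $A_{k+1}$. Put $s=p(1-1/\beta)$ and $q=pn/(n-1)$. The assumption on $\beta$ gives $0<s<1<p<q$. On $A_0$ we have $d^\beta\le Ku\le Kv$, and so $v^s\le C(v/d)^p$. Applying \eqref{e:hardy} and the Sobolev inequality to $w$ yields
\[
\int_{A_{k+1}}v^s\le C^{k+1}Y_k,\qquad\int_{A_{k+1}}v^q\le C^{k+1}Y_k^{q/p}.
\]
Both $1$ and $p$ lie strictly between $s$ and $q$. By H\"older's inequality and $Y_k\le C$, there is $\delta=\delta(n,p,\beta)>0$ with
\begin{equation}\label{e:Z}
Z_{k+1}\le C^{k+1}Y_k^{1+\delta}.
\end{equation}

\emph{Step 3.} Combining \eqref{e:Y} and \eqref{e:Z} gives $Y_{k+2}\le C^{k+1}Y_k^{1+\delta/p}$. Such a recursion forces $Y_k\to0$ once $Y_1$ is below a constant depending on $C$ and $\delta/p$ \cite[Lemma 7.1]{Gi}. By \eqref{e:Y}, $Y_1\le C\tau^{1/p}$, so this holds for a fixed small $\tau$. Then $v^p$ has integral zero over the open set $\{v>2u\}\cap B_{1/2}$, which must be empty. For the original function this says $\tau v\le2u$ in $B_{1/2}$.
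\end{proof}

\begin{proof}[Proof of Theorem \ref{t:p}]
Fix $\beta$ with $1<\beta<\min\{2,p'\}$. Apply Lemma \ref{l:pgrowth} to $u$ and to $v$, and then apply Lemma \ref{l:energy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} H. Aikawa, \emph{Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan 53 (2001), 119--145.

\bibitem{AKS} M. Allen, D. Kriventsov and H. Shahgholian, \emph{The inhomogeneous boundary Harnack principle for fully nonlinear and $p$-Laplace equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 40 (2023), 133--156. Statements are numbered as in arXiv:2010.11854 (October 2020).

\bibitem{AS} M. Allen and H. Shahgholian, \emph{A new boundary Harnack principle (equations with right hand side)}, Arch. Ration. Mech. Anal. 234 (2019), 1413--1444.

\bibitem{BB} R. F. Bass and K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. 134 (1991), 253--276.

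\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DS} D. De Silva and O. Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations 269 (2020), 2419--2429.

\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{H1} T. Hara, \emph{Boundary Harnack principle for abstract supersolutions on uniform domains}, arXiv:2611.01586 (2026).

\bibitem{H2} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618 (2026).

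\bibitem{JK} D. Jerison and C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982), 80--147.

\bibitem{La} E. M. Landis, \emph{Second Order Equations of Elliptic and Parabolic Type}, Amer. Math. Soc., 1998.

\bibitem{RT} X. Ros-Oton and C. Torres-Latorre, \emph{New boundary Harnack inequalities with right hand side}, J. Differential Equations 288 (2021), 204--249.

\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem{Tr} N. S. Trudinger, \emph{Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 453--468.

\end{thebibliography}

\end{document}
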